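\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf The current in ratchets driven by weak Gaussian noise of arbitrary color}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the weak-noise current of an overdamped particle in a periodic potential, for Gaussian noise with any bounded power spectrum and any ratio of the correlation time $t_c$ to the relaxation time $t_r$. We prove that the direction and the exponent of the current are set by the cheapest force pulse that leads to a barrier top. If this pulse is a nondegenerate minimum we also obtain the prefactor, as a Fredholm determinant, with an error bound that is uniform through current reversals. Nondegeneracy is proved for all nearly white noise and, at every $t_c$, for a dense set of potentials when the correlations decay monotonically. The formula of Millonas and Dykman follows as a limiting case. We also find the smallest activation energy compatible with a given barrier height and period. For exponentially correlated noise the best profile is obtained in closed form, and it is not a sawtooth.
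\end{abstract}

An asymmetric periodic potential can turn unbiased nonequilibrium noise into directed motion \cite{Mag,DHR}. Ratchets of this kind serve as models of molecular motors and small devices \cite{Rei}, and more recently of active particles \cite{WKL}. Millonas and Dykman \cite{MD} calculated the current produced by weak Gaussian noise to second order in $t_c/t_r$, keeping the white-noise prefactor. They found that the current reverses with the curvature of the power spectrum at zero frequency.

The activation energies are known to higher orders in $t_c/t_r$ \cite{McK,Arr} and for slow noise \cite{BM,Dyk,WKL}, and have been computed numerically for particular spectra \cite{Arr}. Less is known about the prefactors. For exponentially correlated noise they have been obtained by formal expansions \cite{KMS,LM}. Array\'as {\it et al.} \cite{Arr} had to use these in place of the unknown prefactor for quasimonochromatic noise. General prefactor formulas exist for finite-dimensional Markov diffusions \cite{BR,EK}, but noise with a general spectrum has no such representation. For such noise we know of no published prefactor, and of no published proof of the activation law for the current. This letter gives both.

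The model is
\begin{equation}\label{model}
\dot x=-U'(x)+f(t),\qquad U(x+\lambda)=U(x).
\end{equation}
The potential is smooth, with one minimum and one maximum per period. The minimum $x_0$ lies between the maxima $x_-$ and $x_+$. The barrier height is $\Delta U$, and the curvatures $\kappa_0=U''(x_0)$ and $\kappa_b=-U''(x_\pm)$ are positive. The noise is stationary and Gaussian, with zero mean, correlation function $D\varphi(t)$, and power spectrum
\begin{equation}
\Phi(\omega)=DS(\omega),\qquad 0\le S(\omega)\le\bar S .
\end{equation}
The bound $\bar S$ is fixed, and no smoothness or decay of $S$ is assumed. We also write $S$ for the filter with this transfer function, and put $K=S^{1/2}$. Thus $f=\sqrt D\,K\xi$ with $\xi$ unit white noise. The scalar product and norm of $L^2(\mathbb R)$ are $(\cdot,\cdot)$ and $\|\cdot\|$.

Solutions of (\ref{model}) driven by the same noise keep their order. The mean displacement is therefore additive in time up to an error $\lambda$, and the current $j=\lim_{t\to\infty}\langle x(t)\rangle/t$ exists.

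The activation energies are defined by the variational problem of Ref.~\cite{Dyk},
\begin{equation}\label{var}
R_\pm=\inf\left\{\tfrac12\|h\|^2:\ \dot x=-U'(x)+Kh,\ x(-\infty)=x_0,\ x(\infty)=x_\pm\right\}.
\end{equation}
Put $R=\min(R_+,R_-)$. We shall see that $R$ is finite if $S>0$ almost everywhere, and that a finite $R$ is attained. The minimizers obey
\begin{equation}\label{EL}
h=Kp,\qquad \dot x=-U'(x)+Sp,\qquad \dot p=U''(x)\,p .
\end{equation}
We call a solution of (\ref{EL}) that leads from $x_0$ to $x_\pm$ a {\it pulse} of direction $\sigma=\pm1$. Its force is $u=Sp$. It is {\it optimal} if $\frac12\|h\|^2=R$.

If $k$ is orthogonal to $h$ and $\dot h$, the equation $\dot y+U''(x)y=Kk$ has exactly one bounded solution. On this subspace the relation
\begin{equation}\label{M}
(k,Mk)=\int V(t)\,y^2(t)\,dt,\qquad V=p\,U'''(x),
\end{equation}
defines a symmetric trace-class operator $M$. The operator $1+M$ is the second variation of (\ref{var}) with the time shift removed, so $1+M\ge0$ for an optimal pulse. We call the ratchet {\it regular} if $R<\infty$ and $1+M>0$ for every optimal pulse. Our two main results are the following.

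\medskip
(A) {\it For any bounded spectrum, $\limsup_{D\to0}D\ln|j|\le-R$. If $R_+\ne R_-$, then for small $D$ the current has the sign of $R_--R_+$, and $D\ln|j|\to-R$.}

\medskip
(B) {\it Let the ratchet be regular for a spectrum $S_0$. Then it has finitely many optimal pulses up to time shifts, and there is an $\epsilon>0$ with the following property. For every spectrum with}
\[
d(S,S_0)=\int\frac{|S-S_0|}{1+\omega^2}\,d\omega<\epsilon
\]
{\it these pulses continue to pulses $h_i$ of $S$, and for $D<\epsilon$}
\begin{equation}\label{main}
j=\lambda\sum_i\sigma_i\,\nu_i\,e^{-R_i/D}\left[1+O\!\left(D^{1/2}|\ln D|^3\right)\right],
\end{equation}
\begin{equation}\label{nu}
R_i=\tfrac12\|h_i\|^2,\qquad
\nu_i=\frac1{2\pi}\,\frac{\|\dot h_i\|}{\|h_i\|}\,\big[\det(1+M_i)\big]^{-1/2}.
\end{equation}
{\it The error in each term is uniform in $S$.}
\medskip

No expansion in $t_c/t_r$ is involved. Because (\ref{main}) is uniform in $S$, it also locates the reversals. With one pulse in each direction, $j$ has the sign of $R_--R_++D\ln(\nu_+/\nu_-)$, unless this quantity is $O(D^{3/2}|\ln D|^3)$.

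Equation (\ref{nu}) has a simple meaning. Pass the noise through a filter matched to the pulse. Without the determinant, $\nu_ie^{-R_i/D}$ is Rice's rate for the output to reach the level produced by the pulse itself. The rest of the noise shifts the level that is really needed by an amount of order $D$, and the determinant averages over this shift.

The proof follows this picture and has four steps. Its tools are concentration compactness \cite{Lio}, the isoperimetric approach to Gaussian large deviations \cite{Led}, and the Kac--Rice formula \cite{AW}. Related determinants occur in crossing rates of Gaussian vector processes \cite{Bre} and in finite-time rare-event probabilities \cite{Sch}. Below, $c$ and $C$ are positive constants that do not depend on $D$, or on $S$ near $S_0$. For (A) we take $S=S_0$.

\medskip
(i) We begin with the deterministic problem. Let the force $g$ be the derivative of a continuous function, and put
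\[
|g|_I=\sup\Big\{\Big|\int_s^tg\Big|:\ s,t\in I,\ |t-s|\le1\Big\}.
\]
Pairings with such forces are defined by integration by parts. Subtracting from $x$ a solution of $\dot w+w=g$ gives an ordinary differential equation with a perturbation of size $O(|g|_I)$. Forces that are small in this norm therefore act like uniformly small forces.

Fix a small $\rho$ and let $B=[x_0-\rho,x_0+\rho]$. Call an interval {\it calm} if $|g|\le\eta$ on it. Since the extrema of $U$ are nondegenerate, the following holds on calm intervals when $\eta$ is small. Solutions that start in $[x_-+\rho,x_+-\rho]$ stay in $B$ after a bounded time, and approach one another exponentially. Backward in time, solutions that start in $[x_0+\rho,x_0+\lambda-\rho]$ do the same in the $\rho$-neighborhood of $x_+$.

Suppose that $g$ is calm outside a bounded interval. Then exactly one solution $a_g$ stays in $B$ in the remote past, and exactly one solution $b_g$ stays near $x_+$ in the remote future. The gap
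\[
G(g)=a_g(0)-b_g(0)
\]
decides the fate of the particle. For $g\in L^2$ the solution $a_g$ returns to $x_0$ if $-\lambda<G<0$. It tends to $x_+$ if $G=0$ and to $x_-$ if $G=-\lambda$. Otherwise it ends beyond these points.

The equations linearized about $a_g$ and $b_g$ are exponentially stable forward and backward in time, respectively. By the implicit function theorem, $G$ is smooth in the norm $|\cdot|_{\mathbb R}$ near each $g\in L^2$. Applying the intermediate value theorem on the segment from $0$ to $h$, we see that $G(Kh)\ge0$ implies $\frac12\|h\|^2\ge R_+$, strictly if $G>0$. The same holds on the left. Hence
\begin{equation}\label{ball}
-\lambda<G(Kh)<0\quad\text{if }\tfrac12\|h\|^2\le R\text{ and $h$ is not a minimizer.}
\end{equation}
If $S>0$ almost everywhere, $K$ has dense range, and so $R_\pm<\infty$.

Let $u\in L^2$ drive the particle along a path $x$ from $x_0$ to $x_\pm$, and let $p\neq0$ solve $\dot p=U''(x)p$. Then $p$ decays exponentially at both ends. On each half-line, a change $g$ of the force moves the path by $y_1+y_2+\dots$, where $d(py_1)/dt=pg$ and $d(py_2)/dt=-\frac12Vy_1^2$. Integration from $\pm\infty$ gives
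\begin{equation}\label{taylor}
p(0)\,[G(u+g)-G(u)]=(p,g)-\tfrac12Q(g)+O(|g|_{\mathbb R}^3),
\end{equation}
\[
Q(g)=\int V(t)\,(n_t,g)^2\,dt,\qquad
n_t(s)=\frac{p(s)}{p(t)}\,\big[1_{s<t}-1_{t>0}\big].
\]
Here $|n_t(s)|\le Ce^{-c|t-s|}$. For a pulse, let $P$ project orthogonally to $h$ and $\dot h$. Then
\begin{equation}\label{rank}
M=\int V(t)\,m_t\otimes m_t\,dt,\qquad m_t=PKn_t ,
\end{equation}
which shows that $M$ is of trace class.

The following compactness property takes the place of the Markov property. In it $R<\infty$ refers to $S_0$.

\medskip
{\it Let $d(S_n,S_0)\to0$ and $\limsup\frac12\|h_n\|^2\le R$. Let the force on an interval $I_n$ be $g_n=K_nh_n+\zeta_n$, with $|\zeta_n|_{I_n}\to0$. Suppose that $|g_n|\le\eta/8$ on the first and the last $T_n\to\infty$ time units of $I_n$, and that some solution starts in $B$ and ends outside $B$. Then, along a subsequence, shifts $h_n(t_n+\cdot)$ converge in $L^2$ to a minimizer for $S_0$. The times $t_n$ lie in $I_n$, at least $T_n-O(1)$ from its ends.}
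\medskip

To prove this, call an interval $[m,m+1]\subset I_n$ with integer $m$ loud if $|K_nh_n|>\eta/4$ on it. The number of loud intervals is bounded, because $\|K_nh_n\|$ is. For large $n$ none lies in the two end pieces, and the stretches between them are calm. Along a subsequence they form finitely many clusters of bounded length whose separations diverge.

Center $h_n$ at a cluster and pass to a weak limit $h$, so that $\frac12\|h\|^2\le R$. Since $K_n\to K_0$ strongly, the primitives of the centered forces converge locally uniformly to that of $K_0h$. Suppose the solution was in $B$ at the start, or a bounded time after the preceding cluster. Then it spends a diverging time in $B$ just before this cluster, so the centered solutions converge to $a_{K_0h}$. If $h$ is not a minimizer, (\ref{ball}) puts the solution back in $B$ a bounded time after the cluster.

This cannot happen at every cluster, since the solution ends outside $B$. So one of the limits is a minimizer. For that limit $\|h\|\ge\limsup\|h_n\|$, and the convergence is strong, as claimed.

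Applied to minimizing sequences, the property shows that minimizers exist and form a compact set up to shifts. By (\ref{taylor}), $\nabla G=p/p(0)$. The Fourier transform of this function is analytic and not identically zero, so $K\nabla G\ne0$. Lagrange's rule therefore applies and gives (\ref{EL}). By (\ref{ball}), $p$ has the sign $\sigma$.

To continue a nondegenerate pulse $h^0$ of $S_0$ we solve
\begin{equation}\label{ift}
h=\mu K\nabla G(Kh)+\mu'\dot h^0,\qquad G(Kh)=G(K_0h^0),\qquad (h,\dot h^0)=0
\end{equation}
for $h,\mu,\mu'$. At $S_0$ the linearization is invertible exactly when $1+M$ is. It is norm continuous in $h$ and $S$, because the Hessian of $G$ is compact. The implicit function theorem gives a locally unique solution, whose distance from $h^0$ is at most a constant times the residual of $h^0$ in (\ref{ift}).

The constraint on $G$ is invariant under shifts, so $(K\nabla G,\dot h)=0$. Thus $\mu'(\ddot h^0,h)=0$, which forces $\mu'=0$, and $h$ is a pulse. Local uniqueness and compactness show that a regular ratchet has finitely many optimal pulses. Differentiating (\ref{EL}) shows that $p$ and its derivatives decay exponentially, uniformly for $S$ near $S_0$. By (\ref{rank}), $M$ is continuous in $S$ in trace norm.

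\medskip
(ii) Next we reduce the current to a count over a finite time. Put $T=1/D$ and $\ell=T^3$. For each integer $n$, divide $[n\ell,n\ell+T^2]$ into pieces of length $4T$. Let $s_n$ be the midpoint of the first piece on which $|f|\le\eta/8$, or $s_n=n\ell$ if there is none.

Start two solutions from $x_0\pm\rho$ at time $s_0$, and let $X_\pm$ be their positions at time $s_1$. Define
\[
N_+=\lceil(X_+-x_0-\rho)/\lambda\rceil,\qquad
N_-=\lfloor(X_--x_0+\rho)/\lambda\rfloor .
\]
If both solutions end in $B+n\lambda$, then $N_\pm=n$. Moving the particle up to the lattice $x_0+\rho+\lambda\mathbb Z$ at every $s_n$ can only advance it. Moving it down to $x_0-\rho+\lambda\mathbb Z$ can only retard it. By stationarity,
\begin{equation}\label{sand}
\lambda\langle N_-\rangle\le j\ell\le\lambda\langle N_+\rangle .
\end{equation}
No independence between different intervals is needed.

We measure the noise by $[g]=\sup_t|g|_{[t,t+1]}/(1+|t|/\ell)$. The integral of $K\xi$ over a time $t$ has variance at most $\bar St$. Comparison with Brownian motion and Gaussian concentration \cite{Led} give ${\rm Prob}(|K\xi|_{[t,t+2]}>r)\le Ce^{-cr^2}$. Summing over integer $t$ yields
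\begin{equation}\label{tail}
{\rm Prob}([K\xi]>r)\le C\ell\,e^{-cr^2},\qquad r\ge1 .
\end{equation}
For small $D$, then, $f$ lies in the symmetric set $\mathcal B=\{[\zeta]\le D^{1/3}\}$ with probability at least $\frac12$.

Let $\Omega(E)$ be the event that $f\in Kh+\mathcal B$ for some $h$ with $\frac12\|h\|^2\le E$. For any symmetric set of probability at least $\frac12$, Borell's isoperimetric inequality and the Cameron--Martin formula \cite{Led} give
\begin{equation}\label{borell}
{\rm Prob}\,\Omega(E)\ge1-e^{-E/D},\qquad
{\rm Prob}(f\in Kh+\mathcal B)\ge\tfrac12e^{-\|h\|^2/2D}.
\end{equation}
We have $|N_\pm|\le C\ell(1+[f])$. By H\"older's inequality, the complement of $\Omega(E)$ contributes $O(e^{-E'/D})$ to (\ref{sand}) for every $E'<E$. On $\Omega(E)$ only a bounded number of pieces can have $|f|>\eta/8$. For small $D$ the interval $[s_0,s_1]$ therefore has end pieces of length $2T$ of the kind required in step (i).

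We can now prove (A). If $E<R$, then $N_\pm=0$ on $\Omega(E)$ for small $D$. Indeed, in the cluster argument no weak limit can then be a minimizer, whether or not $R$ is finite. This gives the upper bound.

Now let $R_+<R_-$. There is an $E>R$ such that $N_-\ge0$ on $\Omega(E)$ for small $D$. Otherwise we could find counterexamples with $E_n\to R$ and $D_n\to0$, and their centered $h_n$ would converge to a pulse directed to the right. The solution would then come close to $x_+$, after which the force is calm. It could not end below $B$.

Finally, let $h$ be optimal and $\delta>0$ small. By (\ref{taylor}), $G((1+\delta)Kh)>0$. For small $D$ it follows that $N_-\ge1$ whenever $f\in(1+\delta)Kh(\cdot-\ell/2)+\mathcal B$. Thus
\[
\langle N_-\rangle\ge\tfrac12e^{-(1+\delta)^2R/D}-O(e^{-E'/D})
\]
with a fixed $E'>R$. Since $\delta$ is arbitrary, and the case $R_-<R_+$ is the mirror image, (A) follows.

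\medskip
(iii) For (B) we attach a definite time to each jump. The output of the matched filter, $Z_i(s)=(p_i,f(s+\cdot))$, is a smooth stationary Gaussian process. Fix a small $\delta$. We call $s$ a {\it mark} of type $i$ if
\[
Z_i'(s)=0,\qquad [g]\le\delta,\qquad\text{where } g=f(s+\cdot)-u_i .
\]
Its {\it score} is the left side of (\ref{taylor}) with $g$ cut off outside $[-T,T]$. The decay of $p_i$ gives $|(p_i^{(n)}(\cdot-s),g)|\le C[g]$ for $n\le2$ and $|s|\le2\ell$. Three facts hold if first $\delta$ and then $\epsilon$ are taken small.

First, there is at most one mark in $[0,2\ell]$. For two marks $s,s'$, the forces $u_i(\cdot-s)$ and $u_{i'}(\cdot-s')$ differ by $O(\delta)$ in the norm $|\cdot|_{[s-\ell,s+\ell]}$. The $u_i$ are nonzero elements of $L^2$, and none is a shift of another. Hence $i=i'$ and $|s-s'|$ is small. Near a mark, $Z_i''$ is close to $(\ddot p_i,u_i)=-\|\dot h_i\|^2<0$, so $s=s'$.

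Second, there is an $E>R$ such that on $\Omega(E)$ either $N_+=N_-=0$ or there is a mark in $[s_0+T,s_1-T]$. Otherwise step (i) gives a sequence of counterexamples with $[f(t_n+\cdot)-u_i]\to0$. Then $Z_i(t_n+\cdot)$ converges locally to the autocorrelation of the limiting pulse, which has a strict maximum at zero. A nearby maximum of $Z_i$ is a mark in the required range. We decrease $\epsilon$ so that all $R_i$ stay below a fixed number smaller than $E$.

Third, if there is such a mark, then $N_\pm\in\{0,\sigma_i\}$. Both equal $\sigma_i$ if the score exceeds $D^2$, and both vanish if it is below $-D^2$. To see this, move the mark to the origin and put $\tilde f=u_i+g1_{[-T,T]}$. Outside a fixed interval, $\tilde f$ is calm, and so is $f$ within $[s_0,s_1]$. Solutions that start in $B$ at $s_0$ therefore agree with $a_{\tilde f}$ at time zero to within $Ce^{-cT}$. Solutions that arrive between $B$ and $B+\lambda$ at $s_1$ agree with $b_{\tilde f}$ to the same accuracy. The claim follows from preservation of order, because $G(\tilde f)=G(u_i)+O(\delta)$ and $e^{-cT}\ll D^2$.

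By the first fact, the probability of finding a mark in a subinterval of $[0,2\ell]$ equals the mean number of marks there. The range $[s_0+T,s_1-T]$ contains one fixed interval of length $\ell[1+O(D)]$ and is contained in another. In view of (\ref{sand}), it remains to calculate the mean number $W$ of marks of type $i$ per unit time whose score exceeds a threshold of size $O(D^2)$.

\medskip
(iv) We drop the index $i$, so that $R$ now means $R_i$. The Kac--Rice formula \cite{AW} states that the weighted number of zeros of $Z'$ per unit time is the density of $Z'(0)$ at zero, times the mean of $|Z''(0)|$ times the weight, conditioned on $Z'(0)=0$.

Here $Z(s)=\sqrt D\,(h(\cdot-s),\xi)$, so the density is $(2\pi D)^{-1/2}/\|\dot h\|$. The condition removes the component of $\xi$ along $\dot h$. What remains is
\[
g=\frac{Dz}{2R}\,u+\sqrt D\,\chi,\qquad \chi=KP\xi,\qquad (p,g)=Dz .
\]
The variable $Z(0)=2R+Dz$ is normal with mean zero and variance $2RD$, and is independent of $\chi$. Also $Z''(0)=-\|\dot h\|^2+O([g])$. Therefore
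\begin{equation}\label{rice}
W=\frac{\|\dot h\|}{2\pi\|h\|}\,e^{-R/D}
\left\langle\int dz\;e^{-z-Dz^2/4R}\,\big(1+O([g])\big)\right\rangle ,
\end{equation}
where the integral runs over those $z$ for which $[g]\le\delta$ and the score exceeds the threshold.

Put $r=1+[\chi]$. It obeys a bound of the form (\ref{tail}), and $|Q(\chi)|\le Cr^2$. Both $D|z|$ and $\sqrt D[\chi]$ are $O([g])$. Hence $Q(g)-DQ(\chi)=O(D|z|[g])$ and $[g]^3\le CD[g](|z|+r^2)$. The cutoff at $\pm T$ changes $(p,g)$ and $Q(g)$ by $O(e^{-cT})$. By (\ref{taylor}), the condition on the score becomes
\begin{equation}\label{thr}
z>\tfrac12Q(\chi)+O\big([g]\,(|z|+r^2)+D\big).
\end{equation}
Since $[g]\le\delta$, this implies $z\ge\frac12Q(\chi)-C\delta r^2$. The integral in (\ref{rice}) is thus at most $C\exp[-\frac12Q(\chi)+C\delta r^2]$.

Because $1+M>0$, the variable $e^{-Q(\chi)/2}$ has a bounded moment of some order greater than one. For small $\delta$, H\"older's inequality and (\ref{tail}) then show that the region $r>|\ln D|$ contributes less than any power of $D$. So does the region $z>C\ln^2D$.

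In the remaining region $|z|\le C\ln^2D$ and $[g]=O(D^{1/2}|\ln D|)$. The restriction $[g]\le\delta$ is then automatic, and the error in (\ref{thr}) is $O(D^{1/2}|\ln D|^3)$. To this relative accuracy the average in (\ref{rice}) equals
\[
\big\langle e^{-Q(\chi)/2}\big\rangle=[\det(1+M)]^{-1/2}.
\]
This completes the proof of (B). Only the periodicity of $U'$ was used, so (A) and (B) also hold under a constant load, provided $U'$ keeps two simple zeros per period.

\medskip
We turn to the consequences, beginning with nearly white noise. For $S_0=1$ the action in (\ref{var}) is $2\Delta U+\frac12\int(\dot x-U')^2dt$. There is one optimal pulse in each direction, with velocity $v_\pm(t)=\dot x=U'(x)$ and $h=p=2v_\pm$. An integration by parts gives
\[
\|k\|^2+(k,Mk)=\int(\dot y-U''y)^2dt .
\]
This vanishes only for $y\propto\dot x$, that is, for $k\propto\dot h$. So every ratchet is regular for white noise, and (\ref{main}) holds with no further hypothesis whenever $d(S,1)$ is small.

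For white noise $\nu_\pm$ is Kramers' constant $\nu_K=\sqrt{\kappa_0\kappa_b}/2\pi$. Indeed, $\nu_+$ then depends only on the right slope. We may raise the left barrier and compare (\ref{main}) with the exact white-noise current in a tilted potential, which is asymptotic to $\lambda\nu_Ke^{-2\Delta U/D}$ \cite{Rei}. As a direct check, take $U=-\cos x$. The eigenvalues of $1+M$ are those of a P\"oschl--Teller problem, $1-2/[n(n+1)]$ with $n\ge2$. Their product is $\frac13=\|\dot h\|^2/\|h\|^2$, so $\nu=1/2\pi$.

Let $h^0=2v_\pm$ and $\varepsilon=\|(S-1)v_\pm\|$. Since $|K-1|\le|S-1|$, Eq.~(\ref{ift}) gives $h-h^0=O(\varepsilon)$. The constraint gives $(h^0,Kh-h^0)=O(\varepsilon^2)$, and hence $(h^0,h-h^0)=-(h^0,(K-1)h^0)+O(\varepsilon^2)$. Using $2(K-1)=S-1-(K-1)^2$, we find for the two continued pulses
\begin{equation}\label{lin}
R_\pm=2\Delta U-2\,(v_\pm,(S-1)v_\pm)+O(\varepsilon^2).
\end{equation}
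The linear term is the one expected from the logarithmic susceptibility of Ref.~\cite{SDRV}.

For fast noise take $S(\omega)=S_1(\omega t_c)$, where $S_1$ is bounded and $S_1(\omega)=1+\frac12S_1''(0)\omega^2+O(\omega^4)$. Put $F=1/S$. Then
\begin{equation}\label{fastR}
R_\pm=2\Delta U+\gamma_\pm F''(0)+O(t_c^4),\qquad
\gamma_\pm=\|\dot v_\pm\|^2=\int_{x_0}^{x_\pm}U'U''^2dx,
\end{equation}
\begin{equation}\label{fastnu}
\nu_\pm=\nu_K\,[1-\theta(\kappa_0+\kappa_b)+o(t_c)],\qquad
\theta=\int\frac{d\omega}{2\pi}\,\frac{1-S(\omega)}{\omega^2}.
\end{equation}
Equation (\ref{fastR}) follows from (\ref{lin}) and is the exponent of Ref.~\cite{MD}. If $S_1''(0)(\gamma_+-\gamma_-)\ne0$, the current formula of that paper, with the constant $\nu_K$, is therefore asymptotically exact when $t_c^2/D$ stays away from zero and $t_c^4/D\to0$.

To derive (\ref{fastnu}), note that $x$, $p$, $h$ and $\dot h$ change by $O(t_c^2)$. By (\ref{rank}), $M=KM_0K+O(t_c^2)$ in trace norm, where $M_0$ is the white-noise operator, extended by zero to $L^2$. To this accuracy
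\[
\frac{\det(1+M)}{\det(1+M_0)}=\det[1+Y(S-1)],\qquad Y=M_0-M_0(1+M_0)^{-1}M_0 .
\]
The operator $Y$ is an integral of the white-noise $m_t\otimes m_{t'}$ against $V(t)\delta(t-t')$ plus an integrable function of $(t,t')$. Each $m_t$ has a jump $-1$ at $t$ and is otherwise smooth. Thus $\omega^2\hat m_t^*\hat m_{t'}$ is bounded, and approaches $e^{i\omega(t'-t)}$ at large $\omega$.

After rescaling $\omega$ by $t_c$ we see that $(m_t,(S-1)m_{t'})$ is uniformly $O(t_c)$. It equals $-\theta+o(t_c)$ for $t=t'$, and is $o(t_c)$ for $t\ne t'$ by the Riemann--Lebesgue lemma. The $n$th trace in the logarithm of the determinant is therefore at most $(Ct_c)^n$, and the first is $-\theta\int V dt+o(t_c)$. Since $\int Vdt=-2(\kappa_0+\kappa_b)$, Eq.~(\ref{fastnu}) follows.

For exponentially correlated noise, $S=1/(1+\omega^2\tau^2)$, we get $\theta=\tau/2$, the known correction \cite{KMS,LM}. For quasimonochromatic noise we get
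\[
S=\frac{\omega_0^4}{(\omega^2-\omega_0^2)^2+4\Gamma^2\omega^2},\qquad
\theta=\frac{4\Gamma^2-\omega_0^2}{4\Gamma\omega_0^2}.
\]
This is the leading correction to the prefactor that was missing in Ref.~\cite{Arr}. It changes sign at $\omega_0^2=4\Gamma^2$, whereas $F''(0)$ does so at $\omega_0^2=2\Gamma^2$.

At finite $t_c$, the behavior of the spectrum near zero frequency does not determine the direction. Double reversals are known for quasimonochromatic noise \cite{BHLS}, and in fact any number can occur. Let $\gamma_+\ne\gamma_-$, and choose distinct times $t_1,\dots,t_n>0$ with a sign for each. We claim that there is a smooth positive $S_1$, constant near zero, for which the weak-noise current has the chosen sign at each $t_c=t_m$.

Take $S_1=1+\varepsilon b$, with $b$ even, smooth and compactly supported away from zero. By (\ref{lin}),
\[
R_--R_+=\frac\varepsilon\pi\int b(\omega t_c)\,\Xi(\omega)\,d\omega+O(\varepsilon^2),\qquad \Xi=|\hat v_+|^2-|\hat v_-|^2 .
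\]
The function $\Xi$ is not zero, since its second moment is $2\pi(\gamma_+-\gamma_-)$. In the variable $\ln\omega$, the $n$ integrals pair $b$ with $n$ translates of one nonzero integrable function. A Fourier transform shows that such translates are linearly independent. So $b$ can give the integrals any values, and the claim follows from (\ref{main}).

\medskip
Regularity can also be proved far from white noise. Call the noise {\it monotone} if $\varphi$ is continuous, integrable and nonincreasing in $|t|$. From (\ref{EL}) we have $d(p\dot x)/dt=p\dot u$ with $u=\varphi*p$. This integrates to
\begin{equation}\label{mono}
p(t)\,\dot x(t)=\int_0^\infty[-d\varphi(r)]\int_{t-r}^tp(s)\,p(s+r)\,ds .
\end{equation}
Since $\dot p/p$ is bounded, $\dot x/p\ge c>0$. Every pulse thus climbs one slope without turning back. We use this to show that {\it for monotone noise, any ratchet can be made regular by an arbitrarily small smooth change of $U$.}

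Add to $U'$ a periodic function $\psi$ of zero mean that vanishes near the extrema. On any one slope $\psi$ is otherwise arbitrary. It changes the Lagrange function of (\ref{var}) by $\int p\,\psi(x)\,dt$ to first order. The linearization of (\ref{ift}) is the Hessian of this function with the shift fixed, so it is a symmetric Fredholm operator. It becomes surjective when the variations $\psi$ are included, unless some null vector leaves all the integrals $\int p\,\psi\,dt$ stationary.

Suppose such a vector changes $x$ by $y=\beta\dot x$ and $p$ by $\tilde p$. Then $\int[\tilde p\,\psi(x)+py\,\psi'(x)]\,dt=0$ for all $\psi$, which means $\tilde p=d(p\beta)/dt$. The last equation in (\ref{EL}) gives $d(\tilde p/p)/dt=U'''y$. Together these yield $\ddot\beta+U''\dot\beta=0$, so $\dot\beta={\rm const}/p$. If the constant were not zero, the bound $\dot x/p\ge c$ would prevent $y$ from decaying. The vector is therefore a time shift, which (\ref{ift}) excludes.

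By compactness, finitely many functions $\psi$ give surjectivity near all optimal pulses. By Sard's theorem, for almost all small combinations of them, every nearby pulse is nondegenerate. The optimal pulses of the changed potential are among these. Indeed, the argument of step (i) also allows $U_n\to U$, and the trial function $(1+\delta)h$ shows that $R$ is upper semicontinuous in $U$.

For exponentially correlated noise there is an explicit condition. {\it If $U'U'''\le0$, the ratchet is regular for every $\tau$, with at most one optimal pulse in each direction.} Consider the right slope, and put $p_\pm(t)=\tau^{-1}\int_0^\infty e^{-s/\tau}p(t\pm s)\,ds$. Then $u=(p_++p_-)/2$, and (\ref{mono}) reads $2p\dot x=p_+p_-$. Since $\dot p/p=U''$ does not increase along the path, $p/p_\pm\ge\max(0,1\mp\tau U'')$. The velocity $v=\dot x$ therefore satisfies
\begin{equation}\label{apriori}
U'/v=p/p_++p/p_--1\ge\max(1,\tau|U''|).
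\end{equation}
Following Ref.~\cite{BM}, regard $v$ as a function of $x$. The action $\frac12\int(u^2+\tau^2\dot u^2)\,dt$ becomes
\[
\Delta U+\frac12\int_{x_0}^{x_+}\Big[(1+\tau^2U''^2)\,v+\frac{U'^2}{v}-\tau^2U'''v^2+\tau^2vv'^2\Big]dx .
\]
In the variable $w=v^{3/2}$ the last two terms are convex. The second derivative of the first two is $\frac29w^{-2}[5U'^2/v-(1+\tau^2U''^2)v]$, which is positive wherever $U'/v$ obeys the bound (\ref{apriori}). The action is thus strictly convex on a convex set that contains all pulses, and the minimizer is unique.

A compactly supported change $y$ of the path changes $v(x)$ by $\dot x\,d(y/\dot x)/dt$. The second variation is bounded below by the integral of the square of this quantity with a positive weight. By density and Fatou's lemma the bound extends to all $y$ with $y,\dot y,\ddot y\in L^2$. Only the time shift is therefore a null vector, and $1+M>0$.

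\medskip
Result (A) also lets us find the most effective shape of a ratchet at weak noise, a question raised in Ref.~\cite{MD}, where the sawtooth was proposed. {\it For any bounded spectrum, every ratchet of height $\Delta U$ and period $\lambda$ has}
\begin{equation}\label{opt}
R\ge R_*=\inf\left\{\frac{(\Delta U+\|v\|^2)^2}{2\,(v,Sv)}:\ v\ge0,\ \int v\,dt\le\lambda\right\}.
\end{equation}
{\it For monotone noise, the supremum of $\limsup_{D\to0}D\ln|j|$ over these ratchets is exactly $-R_*$.}

To prove the bound, take a path to $x_+$ in (\ref{var}), and let $v$ be the time derivative of its running maximum, stopped at $x_+$. Then $v\ge0$ and $\int v\,dt<\lambda$. Where $v>0$ the maximum coincides with the path, so $(Kh,v)=\|v\|^2+\Delta U$. The Schwarz inequality gives (\ref{opt}). Paths to $x_-$ are treated in the same way.

For the converse take a nearly minimizing $v$. By Riesz's rearrangement inequality \cite{LL} we may assume it symmetric and decreasing. Then so is the continuous nonnegative force
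\[
u=\Lambda Sv,\qquad \Lambda=(\Delta U+\|v\|^2)/(v,Sv).
\]
Its action is the quotient in (\ref{opt}), and $(u-v,v)=\Delta U$. Enlarge $u$ by a factor slightly above one. Then replace $v$ by the admissible function that maximizes $(u-v,v)$, which is $\frac12\max(u-\mu,0)$ with some $\mu\ge0$. After a slight increase of $\mu$ we have $\mu>0$, $L=\int v\,dt<\lambda$, and still $(u-v,v)>\Delta U$.

The motion $\dot x=v$ is driven by $u$ up a slope $U'=\mu+v$ of width $L$ and height greater than $\Delta U$. Choose a smooth $U'$ below this one, with integral $\Delta U$ and simple zeros at the ends. Since $u\ge0$, we have $a_u\ge x_0$ and $b_u\le x_+$, and comparison with the motion $\dot x=v$ gives $G(u)\ge0$. Thus $R_+$ comes arbitrarily close to $R_*$.

To cross the other slope the force must reach the largest value of $|U'|$ there. Since $|Kh|^2\le\varphi(0)\|h\|^2$, we have $R_-\ge\max U'^2/2\varphi(0)$ with the maximum taken over that slope. Making it steep ensures $R_->R_+$, and (A) completes the argument.

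For exponentially correlated noise (\ref{opt}) can be solved. A symmetric decreasing minimizing sequence is bounded in $L^2$ and by $\lambda/2|t|$. Hence $(v,Sv)$ converges along a weakly convergent subsequence, and a minimizer exists. It satisfies
\[
2v=\max(u-\mu,0),\qquad u-\tau^2\ddot u=\Lambda v .
\]
Here $\mu>0$, because $S$ has no eigenfunction in $L^2$, and so $\int v\,dt=\lambda$. Also $\Lambda>2$, since otherwise $v$ would be convex on its support. Write $\Lambda=2(1+q^2)$. Matching $u$ to $e^{-|t|/\tau}$ outside the support gives
\begin{equation}\label{shape}
\dot x=v=A\Big[1+\sqrt{1+q^2}\,\cos\frac{qt}{\tau}\Big],\qquad U'=v+2Aq^2,
\end{equation}
for $q|t|/\tau\le\alpha=\pi-\arctan q$.

Put $I_1=\alpha+q$, $I_2=3I_1+\alpha q^2$ and $I_3=I_2+4q^2I_1$. Integration gives $\lambda=2A\tau I_1/q$, $\|v\|^2=A^2\tau I_2/q$ and $\Delta U=A^2\tau I_3/q$. Therefore
\begin{equation}\label{Rstar}
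\frac{\tau\Delta U}{\lambda^2}=\frac{qI_3}{4I_1^2},\qquad
R_*=(1+q^2)\Big(1+\frac{I_2}{I_3}\Big)\Delta U .
\end{equation}
Both $q/I_1$ and $\alpha q$ increase with $q$, so the first equation determines $q$ uniquely.

For slow noise, $q\to\infty$, the slope (\ref{shape}) becomes constant and $R_*\sim\tau\Delta U^2/\lambda^2$. The sawtooth is thus the optimal shape in that limit. For fast noise the graph of $U'(x)$ becomes, up to scale, the arch of a cycloid, and
\[
R_*=2\Delta U+\frac{32\pi^2}{27}\,\frac{\tau^2\Delta U^3}{\lambda^4}+o(\tau^2).
\]
The coefficient agrees with (\ref{fastR}) and the sharp Nash inequality \cite{CL}, which for $v_\pm$ reads $\gamma_\pm\ge16\pi^2\Delta U^3/27\lambda^4$.

By contrast, crossing a sawtooth in a time $t$ requires $\int u\,dt=\lambda+t\Delta U/\lambda$. The action is then at least
\[
\min_t\frac{(\lambda+t\Delta U/\lambda)^2}{2\,[t-\tau(1-e^{-t/\tau})]}
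=2\Delta U+\frac{2\tau\Delta U^2}{\lambda^2}+o(\tau).
\]
The sawtooth pays for its corners already at first order in $\tau$.

We end with the limits of these results. Where an optimal pulse is degenerate, only (A) applies. For strongly colored noise with oscillating correlations, regularity has to be checked case by case. The error in (\ref{main}) is uniform near each regular spectrum, but we have not shown it to be uniform as $t_c/t_r\to\infty$. Unbounded spectra, inertia, and potentials with several wells per period are not covered.

\begin{thebibliography}{99}
\bibitem{Mag} M. O. Magnasco, Phys. Rev. Lett. {\bf 71}, 1477 (1993).
\bibitem{DHR} C. R. Doering, W. Horsthemke and J. Riordan, Phys. Rev. Lett. {\bf 72}, 2984 (1994).
\bibitem{Rei} P. Reimann, Phys. Rep. {\bf 361}, 57 (2002).
\bibitem{WKL} E. Woillez, Y. Kafri and V. Lecomte, arXiv:1912.04010.
\bibitem{MD} M. M. Millonas and M. I. Dykman, Phys. Lett. A {\bf 185}, 65 (1994); arXiv:cond-mat/9401046.
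\bibitem{McK} A. J. McKane, Phys. Rev. A {\bf 40}, 4050 (1989).
\bibitem{Arr} M. Array\'as, R. Mannella, P. V. E. McClintock, A. J. McKane and N. D. Stein, Phys. Rev. E {\bf 61}, 139 (2000); arXiv:cond-mat/9908342.
\bibitem{BM} A. J. Bray and A. J. McKane, Phys. Rev. Lett. {\bf 62}, 493 (1989).
\bibitem{Dyk} M. I. Dykman, Phys. Rev. A {\bf 42}, 2020 (1990).
\bibitem{KMS} M. M. K{\l}osek-Dygas, B. J. Matkowsky and Z. Schuss, Phys. Rev. A {\bf 38}, 2605 (1988).
\bibitem{LM} H. C. Luckock and A. J. McKane, Phys. Rev. A {\bf 42}, 1982 (1990).
\bibitem{BR} F. Bouchet and J. Reygner, Ann. Henri Poincar\'e {\bf 17}, 3499 (2016); see also arXiv:2108.06916.
\bibitem{EK} {\it The Eyring--Kramers formula for non-Gibbsian diffusions in a double-well potential}, arXiv:2612.22087.
\bibitem{Lio} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1}, 109 (1984).
\bibitem{Led} M. Ledoux, {\it Isoperimetry and Gaussian analysis}, Lecture Notes in Mathematics {\bf 1648} (Springer, 1996); C. Borell, Invent. Math. {\bf 30}, 207 (1975).
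\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor, {\it Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009), Chap. 6. The formula is stated there for bounded continuous weights. It extends to bounded measurable weights because both sides are finite measures.
\bibitem{Bre} K. Breitung, Stochastic Process. Appl. {\bf 29}, 195 (1988).
\bibitem{Sch} T. Schorlepp, T. Grafke and R. Grauer, arXiv:2208.08413; T. Schorlepp, S. Tong, T. Grafke and G. Stadler, arXiv:2303.11919.
\bibitem{SDRV} V. N. Smelyanskiy, M. I. Dykman, H. Rabitz and B. E. Vugmeister, Phys. Rev. Lett. {\bf 79}, 3113 (1997).
\bibitem{BHLS} R. Bartussek, P. H\"anggi, B. Lindner and L. Schimansky-Geier, Physica D {\bf 109}, 17 (1997).
\bibitem{LL} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (AMS, 2001), Chap. 3.
\bibitem{CL} E. A. Carlen and M. Loss, Int. Math. Res. Not. {\bf 1993}, 213 (1993).
\end{thebibliography}

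\end{document}
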